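# Next-to-leading order QCD sum rules for the rare $B_c\to X\nu\bar\nu$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-point QCD sum rules for the $B_c\to X$ form factors, $X=D^*,D_s^*,D_{s1}$, are extended to next-to-leading order in the heavy quark velocity $v\sim\alpha_s$. The complete $O(\alpha_s)$ correction beyond the Coulomb ladder is obtained in closed form for the perturbative, light quark mass and quark condensate terms. The sum rules hold directly at small recoil, the region that determines the widths in the heavy quark limit, and need no duality assumption in the $B_c$ channel. The radiative corrections do not cancel against those to the decay constants. We estimate the form factors and branching ratios and test the method against lattice results for $B_c\to D_{(s)}$.

## 1. Introduction

Since its discovery at the Tevatron [1], the $B_c$ meson has offered a way to study weak decays in a system of two heavy quarks. Its decays $B_c\to X\nu\bar\nu$ proceed through the loop transitions $b\to s\nu\bar\nu$ and $b\to d\nu\bar\nu$, and are therefore sensitive to new particles. The short-distance coefficient is accurately known, so the form factors dominate the theoretical error.

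Azizi, Khosravi and Bashiry [2] calculated these form factors from three-point sum rules with the bare loop and the gluon condensate, and reached the high $q^2$ region with a fit. Other analyses add a Coulomb factor in the $B_c$ channel [3], nonlocal condensates [4], the three-gluon condensate [5] or $D_{s1}$ mixing [6]. None contains the full $O(\alpha_s)$ correction. It is usually assumed to cancel against the correction to the decay constants, or is absorbed into the thresholds [3,4]. Lattice results exist for $B_c\to D$ and $B_c\to D_s$ [7]. A recent study of $B_c\to D_s^*$ combines them with spin symmetry and model distribution amplitudes [8].

Here we calculate the missing correction in the nonrelativistic expansion, to our knowledge for the first time. The main result is Eq. (6), which leads to the sum rules (9) and the form factors (15). We do not obtain the two-loop correlator for relativistic heavy quarks, so the result does not apply at maximal recoil.

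Several earlier ideas are used. Jenkins, Luke, Manohar and Savage [9] wrote the form factors near zero recoil as an overlap with the $B_c$ wave function. They took the charmed meson amplitude at zero separation and omitted gluon exchange between the initial and final mesons. Both approximations are removed here. A sum rule with an on-shell $B_c$ was proposed for $B_c\to J/\psi$ in [10]. Static correlators are known for coincident quarks [11,12] and for light-like separation [13].

Section 2 derives the sum rules. Section 3 gives numerical estimates and comparisons. The loop calculation and the spectral transforms are in the appendices.

## 2. Sum rules for the transition form factors of $B_c\to V(AV)\nu\bar\nu$

For each neutrino flavour the effective Hamiltonian is

$$H_{\rm eff}=\frac{\mathcal G}{\sqrt2}\,\bar q\gamma^\mu(1-\gamma_5)b\;\bar\nu\gamma_\mu(1-\gamma_5)\nu,\qquad \mathcal G=\frac{G_F\alpha_{em}}{2\pi}V_{tb}V_{tq}^*\frac{X_t}{\sin^2\theta_W}. \tag{1}$$

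Let $M$ and $m$ be the masses of $B_c$ and $X$. For a vector meson, omitting terms proportional to $q_\mu=(p-p')_\mu$,

$$\begin{aligned}\langle X|\bar q\gamma_\mu b|B_c\rangle&=-\epsilon_{\mu\nu\alpha\beta}\varepsilon^{*\nu}p^\alpha p'^\beta\frac{2V}{M+m},\\ \langle X|\bar q\gamma_\mu\gamma_5 b|B_c\rangle&=-i\Big[(M+m)A_1\varepsilon^*_\mu-(\varepsilon^*\!\cdot q)(p+p')_\mu\frac{A_2}{M+m}\Big].\end{aligned}\tag{2}$$

For $D_{s1}$ the two currents are interchanged. We identify this meson with the $1^+$ state whose light degrees of freedom have $j=1/2$.

**The correlator.** We place the $B_c$ current at Euclidean time $-T$, the weak current at the origin, and the $X$ current at time $\tau$. The latter is built from the light quark and the nonrelativistic charm field. The limit $T\to\infty$ selects the $B_c$ exactly, and $1/\tau$ is the Borel parameter of the $X$ channel.

We work in the $X$ rest frame, where the $B_c$ has velocity $-\mathbf u$. Define

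$$w=\cosh\eta=\frac{M^2+m^2-q^2}{2Mm},\qquad k=2m_c\sinh\frac\eta2,$$

so that $\mathbf k\simeq m_c\mathbf u$ is the momentum transferred to the spectator. We count $k$, $1/\tau$ and the inverse $B_c$ radius as $m_cv\gg\Lambda_{QCD}$, with $v\sim\alpha_s$. All powers of $\alpha_s/v$ are kept, together with the corrections of relative order $\alpha_s$ and $v$. The operator product expansion (OPE) is kept through dimension three and to first order in $m_q$.

The threshold expansion [14] separates four momentum regions.

1. *Hard gluons* multiply the time and space components of the weak current, in the $B_c$ frame, by [15]
$$C_t=1+\frac{\alpha_s}{\pi}\Big(\ln\frac{m_b}{\mu}-\frac23\Big),\qquad C_s=1+\frac{\alpha_s}{\pi}\Big(\ln\frac{m_b}{\mu}-\frac43\Big).\tag{3}$$
Hard exchange with the spectator gives operators with two more charm fields, suppressed by $\alpha_sv^3$. Hard corrections to the interpolating currents cancel with their couplings to the mesons.

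2. *Potential gluons* connect the two heavy quarks, and so act only before the weak vertex. They build the normalized Schrödinger wave function $\psi$ for the static potential through one loop. Relativistic corrections to $\psi$ start at $v^2$.

3. *Ultrasoft gluons* see a colour-neutral system. They couple through its dipole moment and do not contribute at this order.

4. *Soft gluons* see static heavy quarks, because a $1/m_Q$ vertex in a soft loop costs $\alpha_sv$. Terms of order $1/m_Q$ are thus needed only at tree level. They come from the lower components of the $b$ spinor, its boost $B_{\mathbf u}$, and the charm kinetic energy after the weak vertex.

The spectator spin is inert. Suppressing it, the correlator factorizes as

$$\Pi_\Gamma(\tau,\mathbf k)\propto C_\Gamma\int d^3y\,e^{i\mathbf k\cdot\mathbf y}\,K(\tau,-\mathbf y)\,\Gamma B_{\mathbf u}\Big(1-\frac{i\boldsymbol\alpha\cdot\nabla}{2m_b}\Big)\psi(y)\,\chi_b ,\tag{4}$$

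where $\mathbf y$ is the position of $b$ relative to $\bar c$. The charm kinetic energy is restored in Eq. (9). The soft kernel is

$$K(\tau,\mathbf r)=\lim_{T\to\infty}\frac{\big\langle\frac13{\rm tr}_c[\mathcal W\,S(x,0)]\big\rangle}{\sqrt{\langle W(r,2T)\rangle}},\qquad x=(\tau,\mathbf r).\tag{5}$$

Here $S$ is the light quark propagator. The Wilson line $\mathcal W$ runs from $x$ back to time $-T$ along the $\bar c$ quark, crosses over, and returns to the origin along the $b$ quark. The rectangular Wilson loop $W(r,2T)$ normalizes the static singlet state and removes the potential already included in $\psi$. The kernel is gauge invariant.

**The QCD side.** Put $\tau=R\cos\theta$ and $r=R\sin\theta$. With Euclidean Dirac matrices, define $\gamma_r=\boldsymbol\gamma\cdot\hat{\mathbf r}$, $N=\gamma_0\gamma_r$, and

$$S_0=\frac{\gamma\cdot x}{2\pi^2R^4},\quad D=\frac1{4\pi^2R^2},\quad c_q=-\frac{\langle\bar qq\rangle}{12},\quad a=\frac{C_F\alpha_s}{\pi},\quad L=2\ln\frac{\mu Re^{\gamma_E}}{2},$$

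$$\Theta(\theta)=\theta^2+(\pi-\theta)^2-\frac{2\pi^2}{3}+\theta\cot\theta .$$

Appendix A shows that, in the $\overline{\rm MS}$ scheme,

$$\boxed{\begin{aligned}K={}&S_0\Big[1+a\Big(\Theta+1+\tfrac34L\Big)+a\Big(\frac\pi2-\theta\Big)N\Big]\\&+m_qD\Big[1+a\Big(\Theta+2+\tfrac32L\Big)+\frac{\pi a}2N\Big]\\&+c_q\Big[1+a\Big(\tfrac12+\theta\cot\theta\Big)+\frac{\pi a}2N\Big].\end{aligned}}\tag{6}$$

Let $\kappa=+1$ for $D^*$ and $D_s^*$, and $\kappa=-1$ for $D_{s1}$. The projectors $P_\kappa=(1+\kappa\gamma_0)/2$ give $P_\kappa K=\kappa P_\kappa(K_g+\kappa K_f\gamma_r)$, where

$$\begin{aligned}K_g={}&\frac{\cos\theta}{2\pi^2R^3}\Big[1+a\Big(\Theta+1+\tfrac34L-\big(\tfrac\pi2-\theta\big)\tan\theta\Big)\Big]\\&+\kappa m_qD\big[1+a(\Theta+2+\tfrac32L)\big]+\kappa c_q\big[1+a(\tfrac12+\theta\cot\theta)\big],\\ K_f={}&\frac{\sin\theta}{2\pi^2R^3}\Big[1+a\Big(\Theta+1+\tfrac34L+\big(\tfrac\pi2-\theta\big)\cot\theta\Big)\Big]+\kappa\frac{\pi a}{2}(m_qD+c_q).\end{aligned}\tag{7}$$

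The result passes three checks, none of which is used in its derivation.

- At $r=0$ the two $b$ and $\bar c$ lines cancel before the weak vertex, so $3K_g$ must equal the static two-point correlator. The three coefficients of $a$ become $\pi^2/3+2+\frac34L$, $\pi^2/3+3+\frac32L$ and $\frac32$. These are the known values [11,12].

- The $\mu$ dependence, including that of $m_q$ and $\langle\bar qq\rangle$, is that of two static currents. It cancels against $C_{t,s}$ and the coupling of $X$ to its current.

- At $r\neq0$, the terms linear in $\pi$ inside the square brackets of (6) are the ones that are not smooth at $\mathbf r=0$. They must come from the Coulomb field of the spectator. Substitution shows that they satisfy, to first order in $a$, the radial Dirac equations
$$\partial_\tau K_g+\Big(\partial_r+\frac2r\Big)K_f+\kappa m_qK_g=\frac{\pi a}{r}K_g,\qquad \partial_rK_g-\partial_\tau K_f+\kappa m_qK_f=-\frac{\pi a}{r}K_f .$$

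**The hadronic side and the sum rules.** The lowest $\kappa=+1$ doublet is described by the light quark amplitude

$$\phi(\mathbf y)=\begin{pmatrix}g(y)\,\chi\\ if(y)\,\boldsymbol\sigma\cdot\hat{\mathbf y}\,\chi\end{pmatrix}.\tag{8}$$

The $\kappa=-1$ doublet is described by $\gamma_5\phi$, which interchanges the vector and axial currents. In both cases the ground state contributes $g(0)g(r)e^{-\bar\Lambda\tau}$ to $K_g$ and $g(0)f(r)e^{-\bar\Lambda\tau}$ to $K_f$, where $\bar\Lambda=m-m_c$. The static decay constant is $F=\sqrt{12}\,g(0)$.

Write $K_{g,f}=\int_0^\infty d\omega\,e^{-\omega\tau}\rho_{g,f}(\omega,r)$. At tree level $\omega$ is the light quark momentum, so the charm kinetic energy is $\omega^2/2m_c$. Assuming quark–hadron duality above $\omega_0$, we obtain

$$g(0)\begin{Bmatrix}g(r)\\ f(r)\end{Bmatrix}e^{-\bar\Lambda\tau}=\int_0^{\omega_0}d\omega\;e^{-(\omega+\omega^2/2m_c)\tau}\begin{Bmatrix}\rho_g(\omega,r)\\ \rho_f(\omega,r)\end{Bmatrix}.\tag{9}$$

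The three-momenta are held fixed, so only time evolution is used. The non-Landau singularities of the double dispersion relation at $q^2>0$ do not arise.

The densities are most useful in the form $W_{g,f}(s,\omega)=\int_0^\infty dr\,r^2e^{-sr}\rho_{g,f}$. Put $t=\omega/s$, $\vartheta=\arctan t$, $\ell=\ln(\mu/2\omega)$ and $\Theta=\Theta(\vartheta)$. Appendix B gives, for ${\rm Re}\,s>0$,

$$\begin{aligned}W_g={}&\frac{\omega^2s}{2\pi^2(s^2+\omega^2)^2}\Big[1+a\Big(\Theta+\tfrac52-\big(\tfrac\pi2-\vartheta\big)t+\tfrac32\vartheta\cot2\vartheta+\tfrac32\ell\Big)\Big]\\&-\kappa m_q\frac{\partial}{\partial s}\,\frac{\omega\,[1+a(\Theta+2+3\vartheta/t+3\ell)]}{4\pi^2(s^2+\omega^2)}\\&+\kappa c_q\Big[\frac{2+3a}{s^3}\,\delta(\omega)-\frac{8as\omega}{(s^2+\omega^2)^3}\Big],\end{aligned}\tag{10}$$

$$\begin{aligned}W_f={}&\frac{\omega^3}{2\pi^2(s^2+\omega^2)^2}\Big[1+a\Big(\Theta+1+\frac{\pi/2-\vartheta}{t}+\frac{3\,[(1+3t^2)\vartheta-t+t^3]}{4t^3}+\tfrac32\ell\Big)\Big]\\&+\kappa\frac{\pi a}{2}\Big[\frac{m_q\,\omega s}{2\pi^2(s^2+\omega^2)^2}+\frac{2c_q}{s^3}\,\delta(\omega)\Big].\end{aligned}\tag{11}$$

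**Form factors and widths.** The ground state term of (4) involves five overlaps. With $j_l=j_l(kr)$ the spherical Bessel functions,

$$\xi_1=\int d^3r\,\psi\,g\,j_0,\qquad \xi_2=\int d^3r\,\psi f\,j_1,\qquad \{\zeta_0,\zeta_1,\zeta_2\}=-\frac{1}{2m_b}\int d^3r\,\psi'\,\{fj_0,\;gj_1,\;fj_2\}.\tag{12}$$

For a Coulomb wave function, or any superposition of exponentials, these follow from (10) and (11) through

$$\int_0^\infty dr\,r^2e^{-\beta r}j_l(kr)\,\rho_{g,f}=\frac{i^l}{2}\int_{-1}^1dc\,P_l(c)\,W_{g,f}(\beta+ikc,\omega).\tag{13}$$

Boosting the light quark spinor to the $B_c$ frame replaces $\xi_{1,2}$ by $\tilde\xi_{1,2}$, where $\tilde\xi_1\pm\tilde\xi_2=e^{\pm\eta/2}(\xi_1\pm\xi_2)$. After the angular integration, the currents reduce to the following matrices between the two-component $b$ and light quark spinors:

$$\begin{aligned}V^0&:\ \tilde\xi_1+\zeta_0,& V^i&:\ \tilde\xi_2\,\boldsymbol\sigma\!\cdot\!\hat{\mathbf k}\,\sigma^i-\zeta_1\,\sigma^i\,\boldsymbol\sigma\!\cdot\!\hat{\mathbf k},\\ A^0&:\ (\tilde\xi_2-\zeta_1)\,\boldsymbol\sigma\!\cdot\!\hat{\mathbf k},\qquad& A^i&:\ \Big(\tilde\xi_1+\frac{2\zeta_2-\zeta_0}{3}\Big)\sigma^i-2\zeta_2\,\hat k^i\,\boldsymbol\sigma\!\cdot\!\hat{\mathbf k}.\end{aligned}\tag{14}$$

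For such a matrix $O$, the matrix element is $\sqrt{Mm}\,C_\Gamma\,{\rm tr}\,O$ for a spin-0 final state. For a spin-1 state it is $\sqrt{Mm}\,C_\Gamma\,{\rm tr}(\boldsymbol\sigma\cdot\boldsymbol\varepsilon^*O)$, up to a phase. Let $p_X=m\sqrt{w^2-1}$ and $q^0=M-mw$. Comparison with (2) yields

$$\begin{aligned}h_A&\equiv\frac{(M+m)A_1}{2\sqrt{Mm}}=C_s\Big(\tilde\xi_1+\frac{2\zeta_2-\zeta_0}{3}\Big),\\ h_V&\equiv\frac{Mp_XV}{(M+m)\sqrt{Mm}}=C_s\,(\tilde\xi_2+\zeta_1),\\ h_0&\equiv\frac{(M^2-m^2-q^2)(M+m)^2A_1-4M^2p_X^2A_2}{4m(M+m)\sqrt{Mm}}\\&=q^0C_s\Big(\tilde\xi_1-\frac{\zeta_0+4\zeta_2}{3}\Big)+p_XC_t\,(\tilde\xi_2-\zeta_1).\end{aligned}\tag{15}$$

These three combinations are complete through relative order $\alpha_s$ and $v$. They determine the width, which for three neutrino flavours is

$$\Gamma=\frac{|\mathcal G|^2m^3}{4\pi^3}\int_1^{w_{\max}}dw\,\sqrt{w^2-1}\,\big[2q^2(h_A^2+h_V^2)+h_0^2\big].\tag{16}$$

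At $k\sim m_c$ the transition requires a hard gluon, and its amplitude is of order $\alpha_s\psi(0)g(0)/m_c^3$. That region contributes a fraction $\alpha_s^2v^3$ of the width. Equations (15) and (16) therefore give the total width at next-to-leading order. If the explicit $O(v)$ terms are dropped, Parseval's identity reduces it to

$$\Gamma=\frac{|\mathcal G|^2(M-m)^2}{2\pi}\,C_s^2\int d^3r\,\psi^2\,(3g^2+2f^2).\tag{17}$$

## 3. Numerical analysis

The numbers below were evaluated by hand, using the series of Appendix B and elementary quadrature. They depend on model choices that do not enter Section 2, and they are not a full error analysis.

The inputs are:

- $m_c=\mu=1.5$ GeV, $m_b=4.8$ GeV and $m_s=0.10$ GeV;
- $\alpha_s(\mu)=0.353$, so $a=0.15$, and $\alpha_s(m_b)=0.215$;
- $\langle\bar dd\rangle=-0.018$ GeV$^3$ and $\langle\bar ss\rangle=-0.015$ GeV$^3$;
- $X_t/\sin^2\theta_W=6.32$ [16], $\alpha_{em}=1/128$ and $\tau_{B_c}=0.510$ ps;
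- $|V_{tb}V_{ts}|=0.0412$ and $|V_{tb}V_{td}|=0.0086$.

Summing the logarithm in (3) into $[\alpha_s(\mu)/\alpha_s(m_b)]^{6/25}$ gives $C_t=1.075$ and $C_s=1.023$.

We use the local duality limit $\tau\to0$ [17] and fix the thresholds from decay constants, as in [4]. At $r=0$, with $\ell_0=\ln(\mu/2\omega_0)$, Eq. (9) reads

$$F^2=\frac{\omega_0^3}{\pi^2}\Big[1+a\Big(\frac{\pi^2}3+\frac{19}4+\frac32\ell_0\Big)\Big]+\kappa\frac{3m_q\omega_0^2}{2\pi^2}\Big[1+a\Big(\frac{\pi^2}3+\frac{15}2+3\ell_0\Big)\Big]-\kappa\langle\bar qq\rangle\Big(1+\frac{3a}2\Big).$$

The physical decay constants are [15]

$$f_X\sqrt m=F\Big[1+\frac{\alpha_s}{\pi}\Big(\ln\frac{m_c}{\mu}-c_X\Big)+d_X\frac{\bar\Lambda-\kappa m_q}{6m_c}\Big],$$

where $(c_X,d_X)=(2/3,-3)$ for spin 0 and $(4/3,1)$ for spin 1. The lattice values for $D,D^*,D_s,D_s^*,D_{s1}$ are $212,224,250,269,194$ MeV [18]. They are reproduced within about 3% by $\omega_0=0.78$ GeV for the nonstrange doublet and $\omega_0=0.86$ GeV for both strange doublets.

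For the $B_c$ we take $\psi\propto e^{-\beta r}$ with $\beta=0.86$ GeV, which corresponds to an rms separation of 0.40 fm. Higher condensates are modelled by multiplying $c_q$ by the usual factor $e^{-m_0^2r^2/16}$, with $m_0^2=0.8$ GeV$^2$ [17].

At zero recoil and $\omega_0=\beta$, the $O(\alpha_s)$ term multiplies the massless part of the three-point sum rule by 1.59. It multiplies the massless part of the two-point sum rule by 2.18. Their ratio thus changes by $-27\%$ at fixed threshold, so the assumed cancellation fails. When the threshold is refitted at each order, the net change of $C_s\xi_1(0)$ for $D_s^*$ is about $+10\%$.

**Table 1.** The overlaps $(\xi_1,\xi_2)$.

| $k$ (GeV) | 0 | 0.43 | 0.86 | 1.29 | 1.72 |
|---|---|---|---|---|---|
| $D^*$ | 0.71, 0 | 0.61, 0.14 | 0.37, 0.15 | 0.18, 0.08 | 0.08, 0.04 |
| $D_s^*$ | 0.77, 0 | 0.66, 0.15 | 0.43, 0.16 | 0.22, 0.09 | 0.10, 0.05 |
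| $D_{s1}$ | 0.39, 0 | 0.37, 0.18 | 0.28, 0.19 | 0.15, 0.11 | 0.07, 0.05 |

The pseudoscalar channels provide a test. By (14), $f_0(q^2_{\max})=2\sqrt{Mm}\,C_t(\xi_1+\zeta_0)/(M+m)$. This gives 0.68 for $D$ and 0.74 for $D_s$, while the lattice values are $0.67(2)$ and $0.74(1)$ [7]. No form factor was used as an input.

Agreement this close is partly accidental. Varying $\beta$ from 0.72 to 1.0 GeV changes $\xi_1(0)$ for $D_s^*$ by less than 5%. Removing the Gaussian factor changes $\xi_1(0)$ by $+17\%$, $+11\%$ and $-30\%$ for $D^*$, $D_s^*$ and $D_{s1}$.

Outside its domain the expansion does worse. For $D_s$ it gives $f_+(0)\approx0.12$ against $0.22(2)$ on the lattice. The total $B_c\to D_s\nu\bar\nu$ branching ratio comes out about 30% below the lattice result.

**Table 2.** Form factors at zero recoil. The last column is the fit of Ref. [2] evaluated at the endpoint.

| | $V$ | $A_1$ | $A_1$ from [2] |
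|---|---|---|---|
| $D^*$ | 2.5 | 0.61 | 0.06 |
| $D_s^*$ | 2.5 | 0.67 | 0.15 |
| $D_{s1}$ | 2.2 | 0.34 | 0.18 |

The extrapolation of [2] is too low by a factor of four or more in the vector channels. Equation (14) also predicts a breaking of spin symmetry at zero recoil. The normalized $D_s^*$ and $D_s$ amplitudes are in the ratio

$$\frac{C_s(\xi_1-\zeta_0/3)}{C_t(\xi_1+\zeta_0)}\approx0.89 .$$

Setting this ratio to one, as the symmetry limit does, overestimates the rate near the endpoint by about a quarter.

**Table 3.** Branching ratios. The partial values correspond to $k<0.86$ GeV, that is $q^2>14.0$, $13.0$ and $9.5$ GeV$^2$ respectively.

| | partial | total | Ref. [2] | quark model [19] |
|---|---|---|---|---|
| $10^8\,{\rm Br}(B_c\to D^*\nu\bar\nu)$ | 3.7 | 8 | 5.23 | 5.78 |
| $10^6\,{\rm Br}(B_c\to D_s^*\nu\bar\nu)$ | 1.1 | 2.5 | 1.34 | 1.42 |
| $10^6\,{\rm Br}(B_c\to D_{s1}\nu\bar\nu)$ | 0.6 | 1.6 | 1.73 | – |

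The short-distance inputs differ between the columns. In particular, Ref. [2] uses a coefficient of magnitude 4.669, appropriate to charged leptons, in place of $X_t/\sin^2\theta_W$. From the tests above we judge the vector channel values of $A_1$ to be uncertain by 15–20%, and the branching ratios by about 40%. The $D_{s1}$ rate is uncertain by a factor of two, in part because the $D^*K$ threshold lies inside the duality interval.

In summary, we have raised the three-point sum rules for $B_c\to D^*,D_s^*,D_{s1}$ from leading to next-to-leading order in the heavy quark velocity. The full one-loop kernel and the spectral transforms are elementary functions. They apply to any $B_c$ wave function and directly at high $q^2$, where earlier sum rules relied on extrapolation. The numerical accuracy is now limited by $O(v^2)$ and $O(\alpha_s^2)$ terms, higher condensates and duality. It does not reach that of the lattice in the pseudoscalar channels.

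## Appendix A. The one-loop kernel

We use Feynman gauge in $d=4-2\epsilon$ dimensions. All one-gluon diagrams have the colour factor $C_F$. The gluon propagator is $\delta_{\mu\nu}D$ with $D\propto R^{2-d}$, and $S_0=-\gamma\cdot\partial D$. The tree kernel is $S^{(0)}=S_0+m_qD+c_q$. Define

$$\mathcal L=\frac1\epsilon+L,\qquad z=\frac{g_s^2C_FR^2D}{4\epsilon}=\frac a4\mathcal L+O(\epsilon).$$

The spatial link at time $-T$ drops out. Its self-energy cancels against the denominator of (5), it is orthogonal to the time-like lines, and its coupling to the light quark vanishes as $T\to\infty$.

**1. Gluon between the $b$ line and the light quark.** Let $n$ be the unit time vector. The field of the $b$ line is proportional to $U(x)=\int_0^\infty dt\,D(x+tn)$. In four dimensions $g_s^2C_FU=a\theta/r$. Dropping terms of order $m_q^2$ and $m_qc_q$, the correction obeys

$$(\gamma\cdot\partial+m_q)\,\delta S_b=-g_s^2C_F\,U\gamma_0\,S^{(0)}.\tag{A.1}$$

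The extra condensate diagram, in which the gluon ends on the quark leg at the origin, is scaleless.

Put $\Omega=\frac12(\ln R+\theta N)$. For any function $h(\tau,r)$,

$$\gamma\cdot\partial\,(hN)=\gamma_r\,\partial_\tau h-\gamma_0\Big(\partial_r+\frac2r\Big)h .$$

Using also $[\gamma_0,N]=2\gamma_r$, $[\gamma_r,N]=-2\gamma_0$ and $NS_0=-S_0N$, one finds for $x\ne0$

$$\gamma\cdot\partial\,\Omega=-\frac\theta r\gamma_0,\qquad \gamma_\mu\Omega\,\partial_\mu S_0=-(\gamma\cdot\partial\,\theta^2)S_0,\qquad \gamma_\mu\Omega\,\partial_\mu D+\Omega S_0=-(\gamma\cdot\partial\,\theta^2)D .$$

Hence $a[\Omega S^{(0)}+\theta^2(S_0+m_qD)]$ solves (A.1). The homogeneous solutions with the required scaling and symmetry are constant multiples of $S_0+m_qD$ and of $c_q$. Only these constants can contain poles in $\epsilon$.

We fix them from angular averages in $d$ dimensions. Since $\partial_\tau U=-D$, Gauss's theorem gives $\langle U\cos\theta\rangle=-RD/2$. Let $z_0$, $z_m$, $z_c$ be the averaged coefficients of $S_0$, $m_qD$, $c_q$ in $\delta S_b$. Averaging the scalar and radial components of (A.1) gives

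$$R\,\partial_Rz_0=R\,\partial_Rz_c=2\epsilon z,\qquad R\,\partial_Rz_m=2\epsilon z+(d-2)(z_m-z_0).$$

All three scale as $R^{2\epsilon}$, so $z_0=z_m=z_c=z$. On the three-sphere $\langle\theta^2\rangle=\pi^2/3-1/2$. Therefore

$$\delta S_b=a\Big(\frac{\mathcal L}4+\frac\theta2N\Big)S^{(0)}+a\Big(\theta^2-\frac{\pi^2}3+\frac12\Big)(S_0+m_qD).\tag{A.2}$$

**2. Gluon between the $\bar c$ line and the light quark.** Shift the position of the quark–gluon vertex by $x$. The integral then becomes the previous one with $x\to-x$ and the Dirac matrices in reverse order, with an overall minus sign in the massless term. Since $x\to-x$ sends $\theta\to\pi-\theta$,

$$\delta S_c=aS^{(0)}\Big(\frac{\mathcal L}4+\frac{\pi-\theta}2N\Big)+a\Big((\pi-\theta)^2-\frac{\pi^2}3+\frac12\Big)(S_0+m_qD).\tag{A.3}$$

**3. Gluon with both ends on the Wilson lines.** The second time integral of $g_s^2C_FD$ is

$$I(t)=a\Big[\frac tr\arctan\frac tr-\frac12\ln\Big(1+\frac{t^2}{r^2}\Big)\Big].$$

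Exchange between the two lines, with the denominator of (5) included, gives

$$I(T)+I(T+\tau)-I(\tau)-I(2T)\;\to\;a\Big[\theta\cot\theta-1+\ln\frac{2R}T\Big].$$

The self-energy of a line of length $T$ is $\frac a2[\mathcal L+2+2\ln(T/R)]$. Two such lines, minus one of length $2T$ from the denominator, give $\frac a2(\mathcal L+2)+a\ln(T/2R)$. The dependence on $T$ cancels, leaving

$$\delta S_W=a\Big(\frac{\mathcal L}2+\theta\cot\theta\Big)S^{(0)}.\tag{A.4}$$

**4. Light quark self-energy.** The inverse one-loop propagator is $i\gamma\cdot p\,(1+\Sigma_V)+m_{q,0}(1+\Sigma_S)$, with

$$\Sigma_V=\frac a4\Big(\frac1\epsilon+1+\ln\frac{\mu^2}{p^2}\Big),\qquad \Sigma_S=a\Big(\frac1\epsilon+\frac32+\ln\frac{\mu^2}{p^2}\Big),\qquad m_{q,0}=m_q\Big(1-\frac{3a}{4\epsilon}\Big).$$

The Fourier transform turns $\ln(\mu^2/p^2)$ into $L-1$ in the $S_0$ term and into $L$ in the $D$ term.

Putting the internal quark line into the condensate gives $d\,g_s^2C_Fc_q/p^4$. The transform of $1/p^4$ is $-R^2D/4\epsilon$, so this term equals $-d\,z\,c_q$. The bare condensate is $c_q(1+3a/4\epsilon)$. Altogether,

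$$\delta S_\Sigma=-\frac a4\mathcal L\,S_0+a\Big(-\frac1{4\epsilon}+\frac L2+1\Big)m_qD+a\Big(-\frac1{4\epsilon}-L+\frac12\Big)c_q.\tag{A.5}$$

The poles in (A.2)–(A.5) add up to $(3a/4\epsilon)S^{(0)}$. This is removed by the renormalization of the two static currents. The finite remainder is Eq. (6).

## Appendix B. Spectral densities

Consider a term $H(\tau,r)=\tau^{-p}h(r/\tau)$ of (7), with $p=2$ or $3$, where $h(t)=\sum_n h_nt^n$ converges for $|t|<1$. Its spectral density is the everywhere convergent series

$$\rho(\omega,r)=\omega^{p-1}\sum_n\frac{h_n(\omega r)^n}{\Gamma(n+p)} .$$

For ${\rm Re}\,s>\omega$, termwise integration cancels the Gamma functions:

$$\int_0^\infty dr\,r^{p-1}e^{-sr}\rho(\omega,r)=\omega^{p-1}H(\tau=s,\,r=\omega).\tag{B.1}$$

The singularities of $H$ lie on the imaginary $\tau$ axis, so $\rho$ grows at most as a power of $r$. Equation (B.1) therefore extends analytically to ${\rm Re}\,s>0$. For $p=2$, one derivative $-\partial_s$ supplies the weight $r^2$.

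For the logarithms, write $L=2\ln(\mu\tau e^{\gamma_E}/2)+\ln(1+r^2/\tau^2)$. Differentiating with respect to the power of $\tau$ shows that the first part multiplies the $n$th term by $2\ell+2H_{n+p-1}$, where $H_j$ is a harmonic number.

The three functions $t^{p-1}h(t)$ that multiply $L$ are

$$\frac{t^2}{(1+t^2)^2}=-\frac t2\,\partial_t\,{\rm Re}\frac1{1-it},\qquad \frac{t^3}{(1+t^2)^2}=\frac{1-t\partial_t}{2}\,{\rm Im}\frac1{1-it},\qquad \frac t{1+t^2}={\rm Im}\frac1{1-it}.$$

The operator $t\partial_t$ commutes with the harmonic weights, and $\sum_jH_j(it)^j=-\ln(1-it)/(1-it)$. The terms $\ln(1+t^2)$ then cancel. In the three cases, $L$ is replaced in (B.1) by

$$2\ell+2+2\vartheta\cot2\vartheta,\qquad 2\ell+\frac{(1+3t^2)\vartheta-t+t^3}{t^3},\qquad 2\ell+\frac{2\vartheta}{t}.$$

Finally, $\theta=\int_0^\infty d\omega\,e^{-\omega\tau}\sin(\omega r)/\omega$. An integration by parts shows that $\theta\cot\theta$ has the density $\delta(\omega)+\partial_\omega j_0(\omega r)$. Also $\int_0^\infty dr\,r^2e^{-sr}j_0(\omega r)=2s/(s^2+\omega^2)^2$. Applying these rules to (7) gives (10) and (11).

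## References

1. F. Abe et al. (CDF), Phys. Rev. Lett. 81 (1998) 2432.
2. K. Azizi, R. Khosravi, V. Bashiry, arXiv:0805.2806.
3. V. V. Kiselev, A. K. Likhoded, A. I. Onishchenko, hep-ph/9905359; V. V. Kiselev, hep-ph/0211021.
4. D. Leljak, B. Melić, arXiv:1909.01213.
5. *Analysis of the form factors of $B_c\to D^{(*)},D_s^{(*)}$ and their nonleptonic decays*, arXiv:2412.00515.
6. R. Khosravi et al., arXiv:0907.4773.
7. L. J. Cooper, C. T. H. Davies, M. Wingate (HPQCD), arXiv:2108.11242.
8. U. Dey, S. Nandi, arXiv:2602.02399.
9. E. Jenkins, M. Luke, A. V. Manohar, M. J. Savage, hep-ph/9204238.
10. M. Bordone, A. Khodjamirian, T. Mannel, arXiv:2209.08851.
11. D. J. Broadhurst, A. G. Grozin, Phys. Lett. B 274 (1992) 421; E. Bagan, P. Ball, V. M. Braun, H. G. Dosch, Phys. Lett. B 278 (1992) 457; M. Neubert, Phys. Rev. D 45 (1992) 2451.
12. K. G. Chetyrkin, A. G. Grozin, arXiv:2111.14571, Sections 2 and 3.
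13. A. G. Grozin, M. Neubert, Phys. Rev. D 55 (1997) 272; V. M. Braun, D. Yu. Ivanov, G. P. Korchemsky, Phys. Rev. D 69 (2004) 034014.
14. M. Beneke, V. A. Smirnov, Nucl. Phys. B 522 (1998) 321; N. Brambilla, A. Pineda, J. Soto, A. Vairo, Rev. Mod. Phys. 77 (2005) 1423.
15. E. Eichten, B. Hill, Phys. Lett. B 234 (1990) 511; M. Neubert, Phys. Rev. D 46 (1992) 1076.
16. J. Brod, M. Gorbahn, E. Stamou, arXiv:2105.02868.
17. V. A. Nesterenko, A. V. Radyushkin, Phys. Lett. B 115 (1982) 410; S. V. Mikhailov, A. V. Radyushkin, JETP Lett. 43 (1986) 712.
18. Y. Aoki et al. (FLAG), arXiv:2111.09849; V. Lubicz, A. Melis, S. Simula, arXiv:1707.04529; G. S. Bali et al., arXiv:1706.01247.
19. A. Faessler et al., hep-ph/0205287, as quoted in [2].
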